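\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title[Finite dimensional $L^2$-cohomology]{On bounded domains with finite dimensional $L^2$-Dolbeault cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Laufer, each Dolbeault group of an open set in $\cx^n$ is either zero or infinite dimensional. We determine the degrees in which this alternative holds for the $L^2$-cohomology of all bounded domains: they are $0$, $n-1$ and $n$. In the degrees $1,\dots,n-2$, every list of finite dimensions occurs. The examples come from showing that, in degrees at most $n-2$, any bounded continuous weight can be replaced by a family of convex holes.
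\end{abstract}
\maketitle

\section{Introduction}

\subsection{Results}
Let $n\geq 2$, and let $\Omega$ be an open set in $\cx^n$. Laufer \cite{La} proved that for each $q$ the group $H^q(\Omega,\mathcal O)$ is either zero or infinite dimensional. We call this dichotomy \emph{Laufer's alternative}. It means that the $\dbar$-equation on $\Omega$ is solvable as soon as it has only finitely many obstructions.

This paper is concerned with the same question for the $L^2$-Dolbeault groups
\[
H^{0,q}_{L^2}(\Omega)=\frac{\{f\in L^2_{0,q}(\Omega):\dbar f=0\}}
{\{\dbar u: u\in L^2_{0,q-1}(\Omega),\ \dbar u\in L^2_{0,q}(\Omega)\}},
\]
where $\dbar$ is taken in the sense of distributions. For unbounded domains the alternative already fails when $q=0$, by the examples of Wiegerinck \cite{Wi}. For bounded domains the known results are positive. Fu \cite[Theorem~3.1]{Fu2} adapted Laufer's argument to $L^2$-cohomology under regularity assumptions, which include a boundary of class $\mathcal C^1$. If $\Omega\Subset\cx^2$ is the interior of its closure and $H^{0,1}_{L^2}(\Omega)$ is finite dimensional, then $\Omega$ is pseudoconvex, so that the group vanishes (see \cite{Fu1} and \cite[Section~2.3]{CLS}). To our knowledge, it has remained open whether the alternative holds on every bounded domain. Our main result shows that it does not.

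\begin{thm}\label{thm-main}
Let $n\geq 3$, and let $d_1,\dots,d_{n-2}$ be non-negative integers. There is a bounded domain $\Omega\subset\cx^n$, equal to the interior of its closure, such that
\[
\dim H^{0,q}_{L^2}(\Omega)=d_q\qquad\text{for } 1\leq q\leq n-2.
\]
\end{thm}

In these degrees $\dbar$ then has closed range, and the space of harmonic $(0,q)$-forms has dimension $d_q$. For example, there is a bounded domain in $\cx^3$ on which the equation $\dbar u=f$, for a closed $(0,1)$-form $f$, is solvable with $L^2$ estimates under exactly one linear condition on $f$.

The range of degrees in Theorem~\ref{thm-main} cannot be enlarged:

\begin{thm}\label{thm-top}
For every bounded open set $\Omega\subset\cx^n$, $n\geq2$, the space $H^{0,n-1}_{L^2}(\Omega)$ is zero or infinite dimensional.
\end{thm}

On a bounded domain $H^{0,0}_{L^2}$ contains the polynomials. Also $H^{0,n}_{L^2}=0$, as one sees by extending a form by zero to a ball. We therefore obtain the following classification.

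\begin{cor}\label{cor-class}
Let $n\geq 2$ and $0\leq q\leq n$. Laufer's alternative holds for $H^{0,q}_{L^2}(\Omega)$ on all bounded domains $\Omega\subset\cx^n$ if and only if $q\in\{0,n-1,n\}$.
\end{cor}

Our proof of Theorem~\ref{thm-main} passes through weighted cohomology. For a positive continuous function $w$ on an open set $D$, let $H^q(D,w)$ be defined like $H^{0,q}_{L^2}(D)$, with the measure $w\,dV$ in place of Lebesgue measure $dV$. The next result says that weighted groups are no more general than unweighted ones.

\begin{thm}\label{thm-holes}
Let $D\subset\cx^n$, $n\geq2$, be a bounded domain, and let $w:D\to(0,1]$ be continuous. There is a family of disjoint, smoothly bounded, strongly convex compact sets $K_\nu\subset D$, locally finite in $D$, such that $\Omega=D\setminus\bigcup_\nu K_\nu$ is a domain equal to the interior of its closure, and
\[
H^{0,q}_{L^2}(\Omega)\cong H^q(D,w)\qquad\text{for } 0\leq q\leq n-2.
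\]
\end{thm}

No plurisubharmonicity is required of $-\log w$, and no pseudoconvexity of $D$. The holes are arranged so that the proportion of volume left near a point $z$ is at most a constant times $w(z)$. They alter the norm of a form, but create no new cohomology below degree $n-1$. To deduce Theorem~\ref{thm-main}, we construct in Section~\ref{sec-local} a weight which produces exactly one class in a prescribed degree.

\subsection{Remarks}
Laufer's proof uses the action on cohomology of both $z_j$ and $\partial/\partial z_j$, whose commutation relation has no nonzero finite dimensional representation. On $L^2$-cohomology only the first of these operators acts. He also observed that the alternative fails for cohomology with values in a coherent sheaf. Our weight exploits this: its multiplier ideal is the ideal of a linear subspace, whose cohomology on a punctured ball contains classes with poles of all orders at the center. A radial factor then admits the simplest pole and excludes the others.

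The computation of this weighted cohomology is a diagram chase with estimates. It uses the Koszul complex as in H\"ormander \cite{Ho2}, and is a counterpart of the $L^2$ Leray argument of Chakrabarti, Laurent-Thi\'ebaut and Shaw \cite[Section~3]{CLS}. We also use two other devices found in \cite{CLS}: cutting off a primitive near a hole and extending the remainder by zero, and the duality between degree $n-1$ and compactly supported $W^1$ functions. The idea that many small holes act like a density comes from homogenization theory (cf.\ \cite{CS}), and the regularizing operator of Section~\ref{sec-reg} is modeled on that of de Rham \cite{dR}.

The domains of Theorem~\ref{thm-main} have infinitely many holes. Their boundaries are smooth and strongly pseudoconcave outside the union of a sphere and finitely many complex hyperplanes. We do not know whether there are examples with Lipschitz or smooth boundary. None can be star-shaped with respect to two different points (Proposition~\ref{prop-star}).

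\section{Filling a convex hole}

\subsection{Notation and preliminaries}
Let $L^2_q(U,w)$ be the space of $(0,q)$-forms on $U$ with $\norm{f}_w^2=\int_U|f|^2w\,dV<\infty$. Let $Z^q(U,w)$ be the subspace of $\dbar$-closed forms. When $w=1$ we omit it, and write $\norm{f}_U$ for the norm. Forms of degree $-1$ are zero. A closed operator whose range has finite codimension in a Hilbert space has closed range, so the exact forms are a closed subspace whenever $H^q(U,w)$ is finite dimensional.

Besides the Hartogs extension theorem and standard facts about the Koszul complex of a regular sequence, we use the following known results.

\begin{enumerate}
\item[(H)] \cite[Theorem~2.2.1$'$]{Ho1}. Let $U$ be pseudoconvex, and let $\psi\in\mathcal C^2(U)$ satisfy $i\partial\dbar\psi\geq\gamma\, i\partial\dbar|z|^2$ with $\gamma>0$ continuous. If $q\geq1$ and $f\in Z^q(U,\gamma^{-1}e^{-\psi})$, then $f=\dbar u$ with
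$\int|u|^2e^{-\psi}\leq\int|f|^2\gamma^{-1}e^{-\psi}$.

\item[(A)] \cite{Sh}, see also \cite[Corollary~5.4]{FLS}. If $V\Subset U$ are smoothly bounded strongly convex domains in $\cx^n$, then $H^{0,q}_{L^2}(U\setminus\overline V)=0$ for $1\leq q\leq n-2$.

\item[(P)] If $B^*$ is a punctured ball in $\cx^n$, then $H^q(B^*,\mathcal O)=0$ for $1\leq q\leq n-2$ (Frenkel; cf.\ \cite{AG}).

\item[(R)] \cite[Lemma~VIII.7.3]{De}. If $u$ and $f$ are locally square integrable, and $\dbar u=f$ outside a complex hyperplane, then $\dbar u=f$ across it.
\end{enumerate}

In this section and the next, $C$ denotes a constant depending only on $n$.

Let $Q_0=(-\frac12,\frac12)^{2n}$. For each $s\in(0,1]$, fix a smoothly bounded strongly convex compact set $K^s$ with
\[
(1-\tfrac s2)Q_0\subset K^s\subset(1-\tfrac s4)Q_0 .
\]
A \emph{cube} will mean a set $Q=z_0+hQ_0$, and we put $K^s(Q)=z_0+hK^s$. Note that
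\begin{equation}\label{eq-volume}
|Q\setminus K^s(Q)|\leq ns|Q|.
\end{equation}
We write $E_Qf$ for the mean of a form $f$ over $Q$, taken coefficient by coefficient.

\subsection{Closed forms and their primitives}
We have no control of the constant $M(s)$ in the next lemma as $s\to0$. What matters is that the estimate (iii) for the mean does not involve it.

\begin{lem}\label{lem-fill}
For each $s\in(0,1]$ there is a constant $M(s)\geq1$ with the following property. Let $Q$ be a cube of side $h$, let $K=K^s(Q)$, and let $f\in Z^q(Q\setminus K)$, where $0\leq q\leq n-2$. Then there are $\wt f\in Z^q(Q)$ and $u\in L^2_{q-1}(Q\setminus K)$ such that:
\begin{enumerate}
\item[(i)] $f=\wt f+\dbar u$ on $Q\setminus K$, and $u=0$ near $bQ$;
\item[(ii)] $\Vert\wt f\Vert_Q+h^{-1}\norm{u}_{Q\setminus K}\leq M(s)\norm{f}_{Q\setminus K}$;
\item[(iii)] $|Q|\,|E_Q\wt f|^2\leq Cs^{-1}\norm{f}^2_{Q\setminus K}$.
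\end{enumerate}
\end{lem}

\begin{proof}
By scaling we may assume $Q=Q_0$. If $q=0$, let $\wt f$ be the Hartogs extension of $f$. Then (ii) follows from the maximum principle and the mean value inequality.

If $q\geq1$, fix a smoothly bounded strongly convex domain $U$ with $K\subset U\Subset Q$. Fix also $\chi\in\mathcal C_0^\infty(U)$ equal to $1$ near $K$. By (A) and the open mapping theorem, $f=\dbar v$ on $U\setminus K$, with $\norm v$ at most a constant times $\norm f$. Put $u=\chi v$. The closed form
\[
f-\dbar u=(1-\chi)f-\dbar\chi\wedge v
\]
vanishes near $K$, and we let $\wt f$ be its extension by zero. This gives (i) and (ii).

For (iii), let $\varphi$ be an $(n,n-q)$-form with constant coefficients and $|\varphi|\leq1$. Write $\varphi=\dbar\psi$, where $\psi$ has linear coefficients and $|\psi|\leq C$ on $Q$. Choose $\kappa\in\mathcal C_0^\infty(Q)$ with $0\leq\kappa\leq1$, $\kappa=1$ near $K$, and $|d\kappa|\leq C/s$. The form
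\[
\Phi=\varphi-\dbar(\kappa\psi)
\]
is closed, vanishes near $K$, and satisfies $|\Phi|\leq C/s$. Since $\wt f$ is closed on $Q$, we have $\int_Q\wt f\wedge\dbar(\kappa\psi)=0$. Since $u$ vanishes near $bQ$ and $\Phi$ vanishes near $K$, we have $\int_{Q\setminus K}\dbar u\wedge\Phi=0$. Hence, by \eqref{eq-volume},
\[
\Big|\int_Q\wt f\wedge\varphi\Big|=\Big|\int_{Q\setminus K}f\wedge\Phi\Big|
\leq\frac Cs\,(ns)^{1/2}\norm{f}_{Q\setminus K}.
\]
Taking the supremum over $\varphi$ proves (iii).
\end{proof}

\begin{lem}\label{lem-prim}
Let $Q$, $h$ and $K$ be as above, and let $1\leq q\leq n-2$. Suppose that $g\in Z^q(Q)$, that $u\in L^2_{q-1}(Q\setminus K)$, and that $\dbar u=g$ on $Q\setminus K$. Then there is a $\wt u\in L^2_{q-1}(Q)$, equal to $u$ near $bQ$, such that $\dbar\wt u=g$ on $Q$ and
\[
M(s)^{-2}\norm{\wt u}_Q^2+s|Q|\,|E_Q\wt u|^2\leq C\big(\norm{u}^2_{Q\setminus K}+h^2\norm{g}^2_Q\big).
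\]
\end{lem}

\begin{proof}
By (H) with $\psi=|z-z_0|^2/h^2$, we have $g=\dbar v$ on $Q$ with $\norm{v}_Q\leq Ch\norm{g}_Q$. Apply Lemma~\ref{lem-fill} to the closed form $f=u-v$, and put $\wt u=v+\wt f$.
\end{proof}

\section{Proof of Theorem~\ref{thm-holes}}

We make three choices, in this order: the thickness of the walls between the holes, the scale of a regularization, and the size of the holes.

\subsection{A regularizing operator}\label{sec-reg}
Take a Whitney decomposition of $D$, and subdivide each of its cubes finely enough. This gives disjoint cubes $W_j\Subset D$, whose closures form a locally finite cover of $D$, and numbers $s_j\in(0,1]$ such that
\[
s_j\leq w\leq 2s_j\quad\text{on }W_j .
\]
Let $\lambda$ be the function equal to $\lambda_j=s_jM(s_j)^{-2}$ on $W_j$. Then $\lambda\leq w\leq1$ almost everywhere, and $\lambda$ has a positive lower bound on each compact subset of $D$. We define $\norm{f}_\lambda$ in the same way as $\norm{f}_w$.

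Fix a smooth radial function $\eta\geq0$ of integral $1$, supported in the unit ball, and put $\eta_t(z)=t^{-2n}\eta(z/t)$. Let $\vartheta$ be the formal adjoint of $\dbar$. The operator $\dbar\vartheta+\vartheta\dbar$ acts on coefficients as a constant multiple of the Laplacian. Let $\Gamma$ be its fundamental solution, a multiple of $|z|^{2-2n}$.

By the mean value property, $\Gamma_t=\Gamma-\Gamma*\eta_t$ vanishes for $|z|\geq t$. By scaling, $\norm{\nabla\Gamma_t}_{L^1}$ is a constant multiple of $t$. The operator $P_tf=\vartheta(\Gamma_t*f)$ therefore has norm $O(t)$ on $L^2$, and
\begin{equation}\label{eq-homotopy}
f-\eta_t*f=\dbar P_tf+P_t\dbar f .
\end{equation}

Choose a partition of unity $\phi_i\in\mathcal C_0^\infty(D)$, $i\geq1$, and compact neighborhoods $L_i\subset D$ of $\supp\phi_i$ which form a locally finite family. Choose $t_i<\dist(\supp\phi_i,\cx^n\setminus L_i)$ so small that, with $\eta_i=\eta_{t_i}$ and $P_i=P_{t_i}$,
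\begin{gather}
\norm{\phi_iP_if}_D+\Vert\dbar\phi_i\wedge P_if\Vert_D\leq2^{-i}\norm{f}_\lambda
\quad\text{for all } f,\label{eq-a}\\
\eta_i*(\phi_iw)\leq(\phi_i+2^{-i})\,w\quad\text{on }D.\label{eq-b}
\end{gather}
Condition \eqref{eq-a} can be met because its left side is $O(t_i)\norm{f}_{L_i}$. Condition \eqref{eq-b} can be met because its left side is supported in $L_i$, and tends uniformly to $\phi_iw$ as $t_i\to0$.

For a locally square integrable form $f$ on $D$, put
\[
Tf=\sum_i\phi_iP_if,\qquad S_1f=\sum_i\phi_i\,(\eta_i*f),\qquad
Sf=S_1f-\sum_i\dbar\phi_i\wedge P_if .
\]
If $\dbar f$ is also locally square integrable, then \eqref{eq-homotopy} gives
\begin{equation}\label{eq-S}
f-Sf=\dbar Tf+T\dbar f,\qquad\text{and hence}\qquad\dbar Sf=S\dbar f .
\end{equation}

\subsection{Construction of the domain}
Divide each $W_j$ into equal cubes $Q$ of side $h_j$, which we call \emph{cells}. Remove the set $K^{s_j}(Q)$ from each of these cells, and let $\Omega$ be what remains of $D$. Let $Ef$ be the form equal to $E_Qf$ on each cell $Q$. We require that
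\begin{equation}\label{eq-h}
h_j^2\leq\lambda_j,\qquad h_j\leq\dist(W_j,bD),
\end{equation}
and that for every $i$,
\begin{gather}
\eta_i*(\phi_i\mathbf 1_\Omega)\leq n\,\eta_i*(\phi_iw)+2^{-i}w\quad\text{on }D,\label{eq-c}\\
\norm{\phi_i\,\big(\eta_i*(f-Ef)\big)}_D\leq2^{-i}\norm{f}_\lambda\quad\text{for all } f.\label{eq-d}
\end{gather}

Let us see that this is possible. Fix $i$. Let $L_i'$ be the union of the finitely many $\overline W_j$ which meet $L_i$, and let $h$ be the largest of the corresponding $h_j$. Denote by $C_i$ constants which do not depend on the $h_j$.

The function $F(\zeta)=\eta_i(z-\zeta)\phi_i(\zeta)$ is Lipschitz, uniformly in $z$. By \eqref{eq-volume}, for a cell $Q\subset W_j\subset L_i'$ we have
\[
\int_{Q\cap\Omega}F\leq ns_j|Q|\sup_QF\leq n\int_QFw+C_ih|Q|.
\]
Summing over the cells gives \eqref{eq-c} for small $h$, since its left side is supported in $L_i$, where $w$ is bounded below.

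Next, $f-Ef$ has mean zero on each cell, and $\eta_i$ is Lipschitz. Therefore
\[
|\eta_i*(f-Ef)|\leq C_ih\int_{L_i'}|f|\quad\text{on }\supp\phi_i,
\]
which gives \eqref{eq-d} for small $h$. Finally, each $\overline W_j$ meets only finitely many $L_i$. So each $h_j$ is subject to finitely many smallness conditions, and all of them can be satisfied.

The holes form a locally finite family in $D$, so $\Omega$ is open. It is connected, because a path in $D$ meets finitely many holes and can be diverted around each of them within its cell. By \eqref{eq-h}, every point of $bD$ is a limit of interior points of holes, and the same is true of every point of a hole. Thus $\Omega$ is the interior of its closure.

\begin{lem}\label{lem-est}
For every locally square integrable form $f$ on $D$,
\begin{align}
\norm{Tf}_D&\leq\norm{f}_\lambda,\label{eq-e1}\\
\norm{Sf}_w+\norm{Sf}_\Omega&\leq C\norm{f}_w,\label{eq-e2}\\
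\norm{Sf}_w&\leq C\big(\norm{Ef}_w+\norm{f}_\lambda\big).\label{eq-e3}
\end{align}
\end{lem}

\begin{proof}
Summing \eqref{eq-a} gives \eqref{eq-e1}, and also $\norm{Sf-S_1f}_D\leq\norm{f}_\lambda$. Since $\lambda\leq w\leq1$, it remains to prove the other two estimates for $S_1$. By convexity, $|S_1f|^2\leq\sum_i\phi_i\,(\eta_i*|f|^2)$. The $\eta_i$ are even, so Fubini's theorem with \eqref{eq-b} and \eqref{eq-c} gives
\begin{align*}
\norm{S_1f}_w^2&\leq\int_D|f|^2\sum_i\eta_i*(\phi_iw)\leq2\norm{f}_w^2,\\
\norm{S_1f}_\Omega^2&\leq\int_D|f|^2\sum_i\eta_i*(\phi_i\mathbf 1_\Omega)\leq(2n+1)\norm{f}_w^2 .
\end{align*}
This proves \eqref{eq-e2}. For \eqref{eq-e3}, apply the first of these inequalities to $Ef$, and note that $\norm{S_1(f-Ef)}_D\leq\norm{f}_\lambda$ by \eqref{eq-d}.
\end{proof}

\subsection{Comparison of the cohomologies}
Let $0\leq q\leq n-2$. By \eqref{eq-S} and \eqref{eq-e2}, the map $g\mapsto(Sg)|_\Omega$ induces a linear map
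\[
R:H^q(D,w)\to H^{0,q}_{L^2}(\Omega).
\]
We show that $R$ is bijective.

Let $f\in Z^q(\Omega)$, and apply Lemma~\ref{lem-fill} in every cell. Nothing is changed near the boundaries of the cells, so we obtain a closed form $\wt f$ on $D$ and a form $u$ on $\Omega$ with $f=\wt f+\dbar u$ on $\Omega$. On $W_j$ we have $h_j^2\leq\lambda_j\leq M(s_j)^{-2}$ and $w\leq2s_j$. Summing the squares of the estimates over the cells therefore gives
\[
\norm{u}_\Omega+\Vert\wt f\Vert_\lambda+\Vert E\wt f\Vert_w\leq C\norm{f}_\Omega .
\]
By \eqref{eq-e3}, the form $g=S\wt f$ lies in $Z^q(D,w)$. Applying \eqref{eq-S} to $\wt f$ and to $g$, we get
\[
f-Sg=\dbar\big(u+T\wt f+Tg\big)\quad\text{on }\Omega .
\]
The primitive is square integrable by \eqref{eq-e1}. Hence $R$ is surjective.

If $q=0$, then $Sg=g$ for holomorphic $g$, so $R$ is the restriction map, which is injective. Let $q\geq1$ and $g\in Z^q(D,w)$. Put $g'=Sg\in Z^q(D,w)$, and suppose that $g'=\dbar u$ on $\Omega$ with $u\in L^2_{q-1}(\Omega)$. Applying Lemma~\ref{lem-prim} in every cell, we obtain a form $\wt u$ with $\dbar\wt u=g'$ on $D$. Since $h_j^2\leq w$ on $W_j$, it satisfies
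\[
\norm{\wt u}_\lambda+\norm{E\wt u}_w\leq C\big(\norm{u}_\Omega+\norm{g'}_w\big).
\]
By \eqref{eq-S}, we have $\dbar S\wt u=Sg'$, and therefore
\[
g=\dbar\big(S\wt u+Tg+Tg'\big)\quad\text{on }D .
\]
The primitive lies in $L^2_{q-1}(D,w)$ by \eqref{eq-e3} and \eqref{eq-e1}. Hence $R$ is injective, and Theorem~\ref{thm-holes} is proved.

\section{A weight with one cohomology class}\label{sec-local}

Fix $q$ with $1\leq q\leq n-2$. Write $z=(x,y)\in\cx^q\times\cx^{n-q}$, and let $A=\{y=0\}$. Put
\[
a=q+\tfrac12,\qquad c=n-q+\tfrac14,\qquad\sigma_s=|z|^{2s}|y|^{-2c}\quad(s\in\mathbb R).
\]
The functions $\sigma_s$ are smooth and positive on the pseudoconvex domains
\[
U_r=\{|z|<r,\ z_n\neq0\}.
\]
Let $\Ll^s_k$ be the space of germs at $0$ of forms which belong to $L^2_k(U_r,\sigma_s)$ for some $r>0$. These spaces increase with $s$. Let $\Hh^k$ be the quotient of the closed germs in $\Ll^a_k$ by those of the form $\dbar u$ with $u\in\Ll^a_{k-1}$. Constants may now depend on all the data. In this section we prove:

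\begin{prop}\label{prop-local}
Let $1\leq k\leq n-2$. Then $\dim\Hh^k=1$ if $k=q$, and $\Hh^k=0$ otherwise.
\end{prop}

\subsection{The spaces $\Ll^s_k$ for $s\leq0$}
We write $\ord F$ for the order of vanishing at $0$ of a holomorphic germ $F$.

\begin{lem}\label{lem-neg}
Let $s\leq0$.
\begin{enumerate}
\item[(i)] If $k\geq1$ and $0\leq\tau<1$, then every closed germ in $\Ll^{s+\tau}_k$ is of the form $\dbar u$ with $u\in\Ll^s_{k-1}$.
\item[(ii)] The closed germs in $\Ll^s_0$ are the germs $F$ of holomorphic functions at $0\in\cx^n$ such that $F|_A=0$ and $\ord F>\frac14-q-s$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $-\log\sigma_s$ is plurisubharmonic. So (i) follows from (H) with
\[
\psi=-\log\sigma_s+|z|^{2(1-\tau)},\qquad\gamma=(1-\tau)^2|z|^{-2\tau}.
\]

For (ii), note that $\sigma_s$ is bounded below on $U_r$. By (R), a holomorphic $F\in L^2(U_r,\sigma_s)$ extends to the ball $\{|z|<r\}$. Its homogeneous parts $F_m$ are obtained by averaging over the rotations $z\mapsto e^{it}z$, so they also lie in $L^2(U_r,\sigma_s)$. In polar coordinates,
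\[
\int_{U_r}|F_m|^2\sigma_s=\int_{|z|=1}|F_m|^2|y|^{-2c}\cdot\int_0^r\rho^{2(m+s-c+n)-1}\,d\rho .
\]
Since $n-q<c<n-q+1$, the integral over the sphere is finite exactly when $F_m|_A=0$. The radial integral is finite exactly when $m>c-n-s=\frac14-q-s$. This proves that the conditions are necessary. They are sufficient because $|F|\leq C|y||z|^{m-1}$ when $F|_A=0$ and $\ord F=m$.
\end{proof}

\subsection{The Koszul complex}
Let $N=n$, so that $N>a$. Let $\Lambda=\bigoplus_j\Lambda^j$ be the exterior algebra on generators $e_1,\dots,e_n$, and put
\[
\delta=\sum_{j=1}^nz_j^N\,e_j\wedge\,\cdot\ .
\]
We let $\dbar$ act on $\Lambda$-valued forms component by component, so that it commutes with $\delta$. Let $\mathcal O$ be the ring of convergent power series at $0$. We fix $k$ with $1\leq k\leq n-2$, and set
\[
m=kN+k-2q,\qquad b_0=(x_1\cdots x_q)^{N-1}\,e_1\wedge\dots\wedge e_q .
\]

\begin{lem}\label{lem-alg}
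Let $F\in\Lambda^{k+1}\otimes\mathcal O$ satisfy $\delta F=0$, $F|_A=0$ and $\ord F\geq m+N$. Then
\[
F=\mu\,\delta b_0+\delta F',
\]
where $F'\in\Lambda^k\otimes\mathcal O$ satisfies $F'|_A=0$ and $\ord F'\geq m$, and $\mu$ is a constant, equal to $0$ if $k\neq q$.
\end{lem}

\begin{proof}
The sequence $z_1^N,\dots,z_n^N$ is regular and $k+1<n$, so $F=\delta b$ for some $b\in\Lambda^k\otimes\mathcal O$. Since $\delta$ is homogeneous of degree $N$, we may discard the terms of $b$ of degree less than $m$.

The restriction $b|_A$ is a cocycle for $\delta_A=\sum_{j\leq q}x_j^Ne_j\wedge\,\cdot$ acting on $\Lambda\otimes\cx\{x\}$. This complex is the Koszul complex of the regular sequence $x_1^N,\dots,x_q^N$, tensored with the exterior algebra on $e_{q+1},\dots,e_n$. Its cohomology is therefore spanned by the classes of
\[
x^\alpha\,e_1\wedge\dots\wedge e_q\wedge e_J,\qquad 0\leq\alpha_j\leq N-1,\quad J\subset\{q+1,\dots,n\}.
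\]
So $b|_A=p+\delta_Ab'$, where $p$ is a linear combination of these elements with $|J|=k-q$. By homogeneity we may assume that $\ord p\geq m$ and $\ord b'\geq m-N$.

If $k<q$, then $p=0$. If $k\geq q$, then
\[
m=q(N-1)+(k-q)(N+1),
\]
while $|\alpha|\leq q(N-1)$. Hence $p=0$ if $k>q$, and $p$ is a constant multiple of $b_0$ if $k=q$. Regard $b'$ as independent of $y$, and take $F'=b-p-\delta b'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-local}}
We first prove the upper bounds. Put
\[
\tau=1-\frac1{4k},\qquad s_j=a-j(N+\tau),
\]
so that $s_j<0$ for $j\geq1$. Let $f\in\Ll^a_k$ be closed. Starting from $u_0=f$, we choose successively
\begin{equation}\label{eq-chain}
u_j\in\Lambda^j\otimes\Ll^{s_j}_{k-j}\quad\text{with}\quad\dbar u_j=\delta u_{j-1},\qquad1\leq j\leq k .
\end{equation}
This is possible by Lemma~\ref{lem-neg}(i). Indeed, $\delta u_{j-1}$ is closed because $\delta^2=0$, and its components lie in $\Ll_{k-j+1}^{s_{j-1}-N}=\Ll_{k-j+1}^{s_j+\tau}$.

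The germ $F=\delta u_k$ is holomorphic, satisfies $\delta F=0$, and has components in $\Ll_0^{s_k-N}$. We compute that
\begin{equation}\label{eq-threshold}
\tfrac14-q-s_k=m-\tfrac12 .
\end{equation}
So Lemma~\ref{lem-neg}(ii) gives $F|_A=0$ and $\ord F\geq m+N$. Let $\mu$ and $F'$ be as in Lemma~\ref{lem-alg}. By \eqref{eq-threshold} and Lemma~\ref{lem-neg}(ii) again, the components of $F'$ lie in $\Ll^{s_k}_0$.

We claim that \emph{if $\mu=0$, then $f$ represents $0$ in $\Hh^k$}. Let $\iota$ be the contraction of $\Lambda$ with the vector $(\bar z_1^N,\dots,\bar z_n^N)/\sum_j|z_j|^{2N}$. Then
\[
\delta\iota+\iota\delta=1,\qquad|\iota|\leq C|z|^{-N},\qquad|\dbar\iota|\leq C|z|^{-N-1}.
\]
Put $t_j=s_k+(k-j)(N+1)$, and note that $t_j\geq s_j$. By descending induction on $j=k,\dots,0$, we construct
\[
v_j\in\Lambda^j\otimes\Ll^{t_j}_{k-j}\quad\text{with}\quad\delta v_j=0,\quad\dbar v_j=\dbar u_j .
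\]
We start with $v_k=u_k-F'$. Given $v_j$ with $j\geq1$, put
\[
v_{j-1}=u_{j-1}-\dbar(\iota v_j)=u_{j-1}-(\dbar\iota)\wedge v_j-\iota\delta u_{j-1}.
\]
The last expression shows that the components of $v_{j-1}$ lie in $\Ll_{k-j+1}^{t_{j-1}}$. Since $\delta\iota v_j=v_j$, we also have $\delta v_{j-1}=\delta u_{j-1}-\dbar v_j=0$. This completes the induction.

Now $\delta$ is injective on $\Lambda^0$-valued forms, so $v_0=0$. That is, $f=\dbar(\iota v_1)$. The form $\iota v_1$ lies in $\Ll_{k-1}^{t_1+N}$, and
\[
t_1+N=a-1+k(1-\tau)=a-\tfrac34<a .
\]
This proves the claim.

It follows that $\Hh^k=0$ for $k\neq q$. Now let $k=q$. A linear combination of two chains \eqref{eq-chain} is again such a chain, and the constants $\mu$ combine in the same way. So, given two closed germs, some nontrivial linear combination of them has $\mu=0$. Therefore $\dim\Hh^q\leq1$.

It remains to exhibit a nonzero class in $\Hh^q$. Let $\beta$ be the Bochner--Martinelli $(0,q-1)$-form on $\cx^q\setminus\{0\}$; for $q=1$ it is $1/x$. It is closed, and its coefficients are homogeneous of degree $1-2q$. Moreover,
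\begin{equation}\label{eq-BM}
\int_{\cx^q}\beta\wedge\dbar\kappa\wedge dx\neq0
\end{equation}
whenever $\kappa\in\mathcal C_0^\infty(\cx^q)$ equals $1$ near $0$. Here $dx=dx_1\wedge\dots\wedge dx_q$.

Let $\chi$ be a smooth function on $\cx^n\setminus\{0\}$, homogeneous of degree $0$, with $\chi=1$ for $|y|\leq|x|$ and $\chi=0$ for $|y|\geq2|x|$. Put
\[
\theta=\dbar(\chi\beta)=\dbar\chi\wedge\beta .
\]
This closed form is supported where $|x|\leq|y|\leq2|x|$, and $|\theta|\leq C|z|^{-2q}$. Since $a-c+n-2q=\frac14>0$, we have $\theta\in\Ll^a_q$.

Suppose that $\theta=\dbar u$ with $u\in L^2_{q-1}(U_r,\sigma_a)$. Then $u$ is locally square integrable on the punctured ball $B^*=\{0<|z|<r\}$. By (R), the form $v=\chi\beta-u$ is closed on $B^*$. Choose $\kappa$ as in \eqref{eq-BM}, supported in $\{|x|<r/2\}$. Let $\rho_\varepsilon(y)$ be a standard mollifier on $\cx^{n-q}$, supported in $\{|y|\leq\varepsilon\}$. For small $\varepsilon$, the $(n,n-q+1)$-form
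\[
\Phi_\varepsilon=\dbar\kappa(x)\wedge dx\wedge\rho_\varepsilon(y)\,dy\wedge d\bar y
\]
is closed and has compact support in $B^*$.

We have $\int v\wedge\Phi_\varepsilon=0$. For $q\geq2$, this holds because $v$ is exact on $B^*$ by (P). For $q=1$, it holds because $v$ extends holomorphically to the ball, on which $\Phi_\varepsilon$ is $\dbar$ of a compactly supported form.

For small $\varepsilon$ we have $\chi=1$ on $\supp\Phi_\varepsilon$. By \eqref{eq-BM}, the integral $\int\chi\beta\wedge\Phi_\varepsilon$ is then a nonzero constant, independent of $\varepsilon$. On the other hand, by the Cauchy--Schwarz inequality,
\[
\Big|\int u\wedge\Phi_\varepsilon\Big|
\leq C\norm{u}_{\sigma_a}\Big(\int_{|y|\leq\varepsilon}\varepsilon^{-4(n-q)}|y|^{2c}\,dV(y)\Big)^{1/2}
\leq C\varepsilon^{1/4}\norm{u}_{\sigma_a}.
\]
Letting $\varepsilon\to0$ gives a contradiction. Thus $\theta$ represents a nonzero class, and the proposition is proved.

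\section{Proof of Theorem~\ref{thm-main}}

Let $q_1,\dots,q_\ell$ be a list in which each $q\in\{1,\dots,n-2\}$ occurs $d_q$ times. Choose distinct points $p_i=(0,\dots,0,\zeta_i)$, $1\leq i\leq\ell$, in the unit ball $B$. The domain
\[
D=B\setminus\bigcup_{i=1}^\ell\{z_n=\zeta_i\}
\]
is pseudoconvex. Let $y^{(i)}$ consist of the last $n-q_i$ coordinates of $z-p_i$. Let $a_i$, $c_i$ and $\Hh^k_i$ be the exponents and the groups of Section~\ref{sec-local} for $q=q_i$, with the origin moved to $p_i$. On $D$ define
\[
w_0=\prod_{i=1}^\ell|y^{(i)}|^{-2c_i},\qquad w_1=w_0\prod_{i=1}^\ell|z-p_i|^{2a_i}.
\]
Then $w_1\leq Cw_0$, and the two weights are comparable outside any neighborhood of $\{p_1,\dots,p_\ell\}$. Near $p_i$, the factors with index $j\neq i$ are bounded above and below. So $w_0$ and $w_1$ are comparable there to the translates of $\sigma_0$ and $\sigma_{a_i}$ respectively. Since $-\log w_0$ is smooth and plurisubharmonic on $D$, (H) with $\psi=|z|^2-\log w_0$ gives
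\begin{equation}\label{eq-w0}
H^k(D,w_0)=0\qquad\text{for }k\geq1 .
\end{equation}

\begin{lem}\label{lem-global}
For $1\leq k\leq n-2$, passing to germs at the points $p_i$ gives an isomorphism
\[
H^k(D,w_1)\cong\bigoplus_{i=1}^\ell\Hh^k_i .
\]
\end{lem}

\begin{proof}
Let $\chi_i$ denote a smooth cutoff function equal to $1$ near $p_i$, with sufficiently small support.

Suppose that $f\in Z^k(D,w_1)$, and that near each $p_i$ we have $f=\dbar u_i$ with $u_i$ square integrable for $w_1$. Then $f-\dbar\sum_i\chi_iu_i$ lies in $Z^k(D,w_1)$ and vanishes near every $p_i$. It therefore lies in $Z^k(D,w_0)$. By \eqref{eq-w0}, it has a primitive in $L^2_{k-1}(D,w_0)\subset L^2_{k-1}(D,w_1)$. So the map is injective.

Now let closed germs $f_i$, square integrable for $w_1$, be given at the points $p_i$. Put $g=\sum_i\chi_if_i$. The form $\dbar g$ vanishes near every $p_i$, so it lies in $Z^{k+1}(D,w_0)$. By \eqref{eq-w0}, $\dbar g=\dbar v$ with $v\in L^2_k(D,w_0)$. Then $g-v\in Z^k(D,w_1)$. Near $p_i$ the form $v$ is closed and square integrable for $w_0$, so it represents $0$ in $\Hh^k_i$, by Lemma~\ref{lem-neg}(i) with $s=\tau=0$. Thus $g-v$ has the same class as $f_i$ in $\Hh^k_i$, and the map is surjective.
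\end{proof}

Together with Proposition~\ref{prop-local}, this shows that $\dim H^k(D,w_1)=d_k$ for $1\leq k\leq n-2$.

We still have to make the weight bounded. The polynomial $G=\prod_i(z_n-\zeta_i)^n$ has no zeros in $D$. Since $|z_n-\zeta_i|\leq|y^{(i)}|$ and $c_i<n$, the function $|G|^2w_1$ is bounded on $D$. Let $w$ be a positive constant multiple of it with $w\leq1$. Multiplication by $G$ commutes with $\dbar$, and maps $L^2_k(D,w)$ isomorphically onto $L^2_k(D,w_1)$ for every $k$. Hence
\[
\dim H^k(D,w)=d_k\qquad\text{for }1\leq k\leq n-2.
\]
The domain $\Omega$ which Theorem~\ref{thm-holes} associates with $D$ and $w$ has the required properties. This completes the proof of Theorem~\ref{thm-main}.

\section{Cases in which the alternative holds}

If $\Omega$ is bounded, multiplication by $z_1,\dots,z_n$ defines commuting linear operators on $H^{0,q}_{L^2}(\Omega)$. Both results of this section come from examining their eigenvalues.

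\subsection{Proof of Theorem~\ref{thm-top}}
Let $W^1_0(\Omega)$ be the closure of $\mathcal C_0^\infty(\Omega)$ in the Sobolev space $W^1(\cx^n)$. Write $dz=dz_1\wedge\dots\wedge dz_n$, and put
\[
\mathcal R=\{\dbar g\wedge dz:g\in W^1_0(\Omega)\}\subset L^2_{n,1}(\Omega).
\]
On $W^1_0(\Omega)$, the norm $\Vert\dbar g\Vert$ is equivalent to the $W^1$ norm, by integration by parts and the Poincar\'e inequality. So $\mathcal R$ is the closure of $\{\dbar g\wedge dz:g\in\mathcal C_0^\infty(\Omega)\}$. By the definition of $\dbar$ on distributions, $\mathcal R$ is therefore the annihilator of $Z^{n-1}(\Omega)$ for the pairing $(f,\phi)\mapsto\int_\Omega f\wedge\phi$.

Suppose that $H^{0,n-1}_{L^2}(\Omega)$ is finite dimensional and nonzero. Then it is Hausdorff, and the transposes of the multiplication operators have a common eigenvector. Representing this functional by a form, we obtain $p\in\cx^n$ and $\phi\in L^2_{n,1}(\Omega)$ such that $\phi$ annihilates the exact forms, and
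\[
\phi\notin\mathcal R,\qquad(z_j-p_j)\phi\in\mathcal R\quad\text{for }1\leq j\leq n .
\]

Extend $\phi$ by zero. It annihilates $\dbar u$ for every smooth $(0,n-2)$-form $u$ on $\cx^n$, so it is closed on $\cx^n$. Since $n\geq2$, we have $\phi=\dbar v\wedge dz$ for a compactly supported function $v$. By ellipticity, $v\in W^1(\cx^n)$.

Write $(z_j-p_j)\phi=\dbar g_j\wedge dz$ with $g_j\in W^1_0(\Omega)$. The function $(z_j-p_j)v-g_j$ is entire and has compact support, so it is zero. Let $\rho$ be a smooth function which vanishes near $0$ and equals $1$ outside the unit ball, and put $\rho_\varepsilon(z)=\rho((z-p)/\varepsilon)$. Then
\[
\rho_\varepsilon v=\sum_{j=1}^n\rho_\varepsilon\,\frac{\bar z_j-\bar p_j}{|z-p|^2}\,g_j\in W^1_0(\Omega).
\]
By Hardy's inequality in $\mathbb R^{2n}$, the function $v/|z-p|$ is square integrable. Hence $\rho_\varepsilon v\to v$ in $W^1(\cx^n)$ as $\varepsilon\to0$. It follows that $v\in W^1_0(\Omega)$, and so $\phi\in\mathcal R$. This contradiction proves the theorem.

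\subsection{Star-shaped domains}

\begin{prop}\label{prop-star}
Let $\Omega\subset\cx^n$ be a bounded domain which is star-shaped with respect to two different points. Then for every $q$, the space $H^{0,q}_{L^2}(\Omega)$ is zero or infinite dimensional.
\end{prop}

\begin{proof}
Suppose that this space is finite dimensional and nonzero, and let $M_j$ be the operator of multiplication by $z_j$ on it. Let $\Omega$ be star-shaped with respect to $p$. For $0<t<1$, pullback by $z\mapsto p+t(z-p)$ is bounded on $L^2$ forms and commutes with $\dbar$. It therefore induces an operator $T_t$ on the cohomology, and
\[
T_t(M_j-p_j)=t(M_j-p_j)T_t .
\]
As $t\to1$ the pullbacks tend strongly to the identity, so $T_t$ is invertible for $t$ near $1$. Then $M_j-p_j$ is similar to $t(M_j-p_j)$, and hence $p_j$ is the only eigenvalue of $M_j$. This determines $p$ uniquely, contrary to the hypothesis.
\end{proof}

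\begin{thebibliography}{99}

\bibitem{AG} A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

\bibitem{CLS} D. Chakrabarti, C. Laurent-Thi\'ebaut and M.-C. Shaw, \emph{On the $L^2$-Dolbeault cohomology of annuli}, Indiana Univ. Math. J. \textbf{67} (2018), 831--857; arXiv:1602.03896.

\bibitem{CS} D. Cioranescu and J. Saint Jean Paulin, \emph{Homogenization in open sets with holes}, J. Math. Anal. Appl. \textbf{71} (1979), 590--607.

\bibitem{De} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, Institut Fourier, Grenoble, 2012.

\bibitem{dR} G. de Rham, \emph{Vari\'et\'es diff\'erentiables}, Hermann, Paris, 1955.

\bibitem{Fu1} S. Fu, \emph{Hearing pseudoconvexity with the Kohn Laplacian}, Math. Ann. \textbf{331} (2005), 475--485.

\bibitem{Fu2} S. Fu, \emph{Positivity of the $\dbar$-Neumann Laplacian}, in Complex Analysis, Trends Math., Birkh\"auser, Basel, 2010, 145--158; arXiv:1006.4167.

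\bibitem{FLS} S. Fu, C. Laurent-Thi\'ebaut and M.-C. Shaw, \emph{Hearing pseudoconvexity in Lipschitz domains with holes via $\dbar$}, Math. Z. \textbf{287} (2017), 1157--1181; arXiv:1609.07454.

\bibitem{Ho1} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Ho2} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. \textbf{73} (1967), 943--949.

\bibitem{La} H. B. Laufer, \emph{On the infinite dimensionality of the Dolbeault cohomology groups}, Proc. Amer. Math. Soc. \textbf{52} (1975), 293--296.

\bibitem{Sh} M.-C. Shaw, \emph{The closed range property for $\dbar$ on domains with pseudoconcave boundary}, in Complex Analysis, Trends Math., Birkh\"auser, Basel, 2010, 307--320.

\bibitem{Wi} J. Wiegerinck, \emph{Domains with finite dimensional Bergman space}, Math. Z. \textbf{187} (1984), 559--562.

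\end{thebibliography}
\end{document}
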